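# Optimal cloning of the quantum Fisher information of multiple phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The no-cloning theorem has led to many cloning machines, nearly all designed to maximize a fidelity. Yao *et al.* compared two of them by the quantum Fisher information matrix (QFIM) of a clone and asked which machine is best under this criterion. We answer the question for universal and for phase-covariant 1→2 cloning in every dimension $d$. Every phase-covariant machine obeys the matrix inequality $\mathcal F^A+\mathcal F^B\le\mathcal F^{\rm in}$. An ancilla-free machine saturates it, and for $d\ge3$ this machine is essentially unique and strictly outperforms the fidelity-optimal one. We then allow arbitrary outputs and $M$ receivers. The best fraction of the QFIM of an equatorial qudit that each receiver can keep tends to exactly $d/[2(d-1)]$, with a relative excess of at most $1/(2M-1)$ for $M\ge4$. Perfect broadcasting is possible only for qubits. The limit is reached by a measurement, but for two receivers and large $d$ a quantum machine beats every measurement. Attainability of the quantum Cramér-Rao bound is also established.

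## I. INTRODUCTION

An unknown quantum state cannot be copied exactly [1], and a large literature studies how well it can be copied approximately. The best-known devices are the universal quantum cloning machine (UQCM) [2] and the phase-covariant quantum cloning machine (PQCM) [3,4]. Ancilla-free, or economical, machines have also been constructed [5,6]. Their quality is almost always measured by a fidelity, and this remains so in recent work on cloning phase states [7].

Often, however, only some parameters of the state matter, and the natural measure is then the quantum Fisher information (QFI) [8]. Lu *et al.* showed that QFI cannot be cloned, although it can sometimes be broadcast from noncommuting states [9]. Song *et al.* compared qubit cloners by their QFI [10]. Yao *et al.* passed to the $d-1$ phases of an equatorial qudit, computed the QFIM of the UQCM and the PQCM, and proved that the latter is larger [11]. Xiao *et al.* studied the asymmetric versions of these machines for one phase, analytically for the qubit PQCM and numerically for the qudit PQCM [12]. More recently, Faist *et al.* obtained an exact trade-off between one party's QFI about a parameter and another party's QFI about the *conjugate* parameter [13].

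These works do not identify the best machine, a problem posed in Refs. [10,11]. Two things stand in the way. The QFIM is convex, so the symmetrization used for fidelities can lower it. Moreover, the phases of an equatorial state are not conjugate to one another, so the relation of Ref. [13] does not directly limit how two receivers share them. Here we solve the problem for universal and phase-covariant 1→2 cloning. For unrestricted machines we find the exact many-receiver limit, with a convergence rate independent of all dimensions.

Section II collects the properties of the QFIM that we need. Section III treats universal, phase-covariant and unrestricted machines in turn. Section IV deals with the quantum Cramér-Rao bound (QCRB), and Sec. V concludes. The longer proofs are in the appendices.

## II. TECHNICAL PRELIMINARIES OF QFIM

All Hilbert spaces are finite dimensional. Let $\rho\ge0$, not necessarily normalized, depend on a parameter, and let a dot denote the derivative. A symmetric logarithmic derivative (SLD) is a Hermitian $L$ with $\dot\rho=(L\rho+\rho L)/2$. Its action on the support of $\rho$ is unique. The QFI is

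$$F={\rm Tr}\,\rho L^2=2\sum_{\lambda_a+\lambda_b>0}\frac{|\dot\rho_{ab}|^2}{\lambda_a+\lambda_b}=\max_{X=X^\dagger}\big[2\,{\rm Tr}\,X\dot\rho-{\rm Tr}\,\rho X^2\big],\tag{1}$$

where $\lambda_a$ are the eigenvalues of $\rho$. The maximizers are exactly the SLDs. For several parameters, the QFIM $\mathcal F$ is the symmetric matrix for which $h^T\mathcal Fh$ is the QFI along the direction $h$. The QCRB bounds the covariance of locally unbiased estimators from below by $\mathcal F^{-1}$ per copy.

We use three standard facts.

* **(P1)** By Eq. (1), $F(\sum_k\rho_k)\le\sum_kF(\rho_k)$. In case of equality, an SLD of the sum is an SLD of every term.
* **(P2)** A measurement has classical Fisher information $\sum\dot p^2/p\le F$, with terms having $p=0$ omitted. Measuring $L$ gives equality [8].
* **(P3)** For $e^{i\theta H}\rho e^{-i\theta H}$, the QFI is the minimum of $4\sum_kp_k{\rm Var}_{\psi_k}(H)$ over pure-state decompositions of $\rho$ [14].

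We also need the inequality form of the relation of Ref. [13]. Send a vector $|\chi\rangle$ through any channel with outputs $A$ and $B$, and let $F^X(u)$ be the QFI at $X$ when $|\dot\chi\rangle=|u\rangle$. Then

$$F^A(u)+F^B(iu)\le4\|u\|^2 .\tag{2}$$

To see this, let both parties measure their SLDs. Together they perform a measurement on the input, which we refine into rank-one elements $|w\rangle\langle w|$. Refining cannot lower a Fisher information. As in Ref. [15], the contributions of $w$ along $u$ and $iu$ add up to at most $4|\langle w|u\rangle|^2$. Summing over $w$ gives Eq. (2).

## III. OPTIMAL QFIM IN QUANTUM CLONING MACHINES

Let $U_{\boldsymbol\phi}=\sum_{j=0}^{d-1}e^{i\phi_j}|j\rangle\langle j|$. The equatorial states and their QFIM are

$$|\psi(\boldsymbol\phi)\rangle=\frac1{\sqrt d}\sum_je^{i\phi_j}|j\rangle,\qquad\mathcal F^{\rm in}_{jk}=4\Big(\frac{\delta_{jk}}d-\frac1{d^2}\Big).\tag{3}$$

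We keep all $d$ phases, except that $\phi_0=0$ whenever a QFIM is inverted.

The benchmark is the result of Ref. [11]. A clone of the form $\eta|\psi\rangle\langle\psi|+(1-\eta)I/d$ has QFIM $q(\eta)\mathcal F^{\rm in}$, where

$$q(\eta)=\frac{d\eta^2}{2+(d-2)\eta}.\tag{4}$$

The machine that will turn out to be optimal is not of this form. For $0\le t\le1$ it is the isometry

$$V_t|0\rangle=|00\rangle,\qquad V_t|j\rangle=\sqrt t\,|j0\rangle+\sqrt{1-t}\,|0j\rangle\quad(j\ge1).\tag{5}$$

Each clone is an amplitude-damped input, so we call $V_t$ the damping machine. For $d=2$ it is the Niu-Griffiths cloner [5]. For $t=1/2$ it is the economical qudit cloner of Durt, Fiurášek and Cerf [6], whose fidelity is suboptimal for $d\ge3$.

### A. Universal cloning

A universal machine should preserve a fixed fraction of the information about every parameter of every pure state.

**Theorem 1.** *For every smooth family of pure qudit states, $V_t$ gives*

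$$\mathcal F^A=t\,\mathcal F^{\rm in},\qquad\mathcal F^B=(1-t)\,\mathcal F^{\rm in}.\tag{6}$$

*Conversely, if a machine with arbitrary outputs retains fractions $t_A$ and $t_B$ along all directions at even one pure state, then $t_A+t_B\le1$.*

Equation (6) is derived in Appendix A. It extends the known behavior of qubit amplitude damping [16]. The converse follows from Eq. (2), because for $u\perp\psi$ the input QFI along both $u$ and $iu$ is $4\|u\|^2$.

The optimal symmetric fraction is therefore $1/2$. The UQCM has $\eta=(d+2)/[2(d+1)]$ and retains only

$$\frac{(d+2)^2}{2(d+1)(d+4)}<\frac12.$$

### B. Phase-covariant cloning

Now only the phases of $U_{\boldsymbol\phi}\rho U_{\boldsymbol\phi}^\dagger$ are unknown. We call a machine with two qudit outputs *phase covariant* for the input $\rho$ if each clone satisfies

$$\rho^X(\boldsymbol\phi)=U_{\boldsymbol\phi}\,\rho^X(0)\,U_{\boldsymbol\phi}^\dagger,\qquad X=A,B.$$

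Ancillas are allowed, and no permutation symmetry is assumed. This class contains the machines of Refs. [11,12].

**Theorem 2.** *For every $d$, every pure or mixed input, and every phase-covariant machine,*

$$\mathcal F^A+\mathcal F^B\le\mathcal F^{\rm in}.\tag{7}$$

*For pure inputs, $V_t$ gives equality. Suppose further that the input is equatorial, $d\ge3$ and $0<t<1$. Then every phase-covariant machine with $\mathcal F^A\ge t\mathcal F^{\rm in}$ and $\mathcal F^B\ge(1-t)\mathcal F^{\rm in}$ equals $V_t$, up to the choice of the level called $0$ and diagonal unitaries on the clones.*

The proof is in Appendix B. Three remarks are in order.

First, the PQCM is not optimal for $d\ge3$. Its shrinking factor [4] is the positive root of $2(d-1)\eta^2-(d-2)\eta-1$. Hence $q(\eta)=d\eta^2/[1+2(d-1)\eta^2]$, which is below $1/2$ exactly when $\eta<1/\sqrt2$. At $\eta=1/\sqrt2$ the polynomial equals $(d-2)(1-1/\sqrt2)>0$, so the root is indeed smaller. Fidelity and QFIM thus rank the PQCM and $V_{1/2}$ in opposite orders.

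Second, the optimum breaks the symmetry between the levels. By uniqueness, choosing the special level at random and forgetting the choice strictly loses information.

Third, Eq. (7) is special to two clones, as QFI obeys no general monogamy relation [17]. For example, the optimal 1→3 phase-covariant qubit cloner has $\eta=2/3$ [18], and its three fractions sum to $4/3$.

### C. Generalization

We now drop covariance and allow any channel with $M$ outputs of any dimensions, which may include classical records. The QFIM can then depend on $\boldsymbol\phi$, so we use its uniform average $\overline{\mathcal F}$ over the phases of the state (3). Define

$$q_M(d)=\sup\big\{q:\ \text{some channel has }\overline{\mathcal F}^{(l)}\ge q\,\mathcal F^{\rm in}\text{ for }l=1,\dots,M\big\}.$$

Upper bounds on $q_M$ also bound the worst case over $\boldsymbol\phi$.

One strategy is to measure the input and distribute the outcome. Take the measurement with elements

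$$\frac{(|j\rangle\pm|k\rangle)(\langle j|\pm\langle k|)}{2(d-1)},\qquad j<k.\tag{8}$$

The probabilities are $[1\pm\cos(\phi_j-\phi_k)]/[d(d-1)]$. For almost all $\boldsymbol\phi$, the Fisher information along $h$ is therefore $2\sum_{j<k}(h_j-h_k)^2/[d(d-1)]$. This is the fraction

$$q_*(d)=\frac d{2(d-1)}\tag{9}$$

of $h^T\mathcal F^{\rm in}h$. Adding a uniformly random, announced phase between $|j\rangle$ and $|k\rangle$ gives the same value at every $\boldsymbol\phi$.

**Theorem 3.** *Let $d\ge2$.*

*(i) Among measure-and-prepare machines, the optimal fraction is $q_*(d)$ for every $M$.*

*(ii) For $M\ge4$,*

$$q_*(d)\le q_M(d)\le\Big(1+\frac1{2M-1}\Big)q_*(d).\tag{10}$$

*In particular, $q_M(d)\to d/[2(d-1)]$ as $M\to\infty$.*

*(iii) For $M\ge2$,*

$$q_*(d)\le q_M(d)\le\frac d{d-1}\Big(1-\frac2{3+\sqrt{9-16/d}}\Big).\tag{11}$$

The proof is in Appendix C. For $d\ge3$ the upper bound in Eq. (11) is below one, since $2/(3+\sqrt{9-16/d})>1/3\ge1/d$. Perfect broadcasting of the phase QFIM is thus possible if and only if $d=2$. This holds although the QCRB of the input is attainable at each point [11]. The obstruction is that the machine must work at all points.

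It is known that information sent to many users becomes classical [19,20]. Those results control distances between states or channels, with dimension-dependent errors. Equation (10) controls the QFIM itself, and its relative error depends on $M$ alone.

Table I compares the closed-form expressions.

| Machine | $d=2$ | $3$ | $4$ | $5$ | $d\to\infty$ |
|---|---|---|---|---|---|
| UQCM [11] | 0.444 | 0.446 | 0.450 | 0.454 | 1/2 |
| PQCM [11] | 1/2 | 0.466 | 0.459 | 0.459 | 1/2 |
| Optimal phase-covariant, $V_{1/2}$ | 1/2 | 1/2 | 1/2 | 1/2 | 1/2 |
| Measurement (8), any $M$ | 1 | 3/4 | 2/3 | 5/8 | 1/2 |
| Upper bound (11) | 1 | 0.890 | 0.824 | 0.788 | 2/3 |

*Table I. Fraction of the QFIM received by each party.*

One might expect $q_M=q_*$ already for two receivers. This is false.

**Theorem 4.** *There are constants $\kappa>0$ and $d_0$ such that $q_2(d)\ge(1+\kappa)\,q_*(d)$ for all $d\ge d_0$.*

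In the machine of Appendix D, each receiver gets one qubit and a classical record. Knowing that the input is equatorial therefore gives a gain over the universal value $1/2$ that survives as $d\to\infty$.

## IV. ATTAINABILITY OF QCRB

The QCRB of a damping clone can be approached by measuring single copies. Let $0<t<1$ and rotate the working point to $\boldsymbol\phi=0$. Put $|s\rangle=\sum_{j\ge1}|j\rangle/\sqrt{d-1}$, and complete $|0\rangle,|s\rangle$ to a real orthonormal basis with $|e_1\rangle,\dots,|e_{d-2}\rangle$. For $0<\epsilon<1$, the $2(d-1)$ vectors

$$\frac{|0\rangle\pm i\sqrt{1-\epsilon}\,|s\rangle}{\sqrt2},\qquad\frac{\sqrt{\epsilon/(d-2)}\,|s\rangle\pm i|e_k\rangle}{\sqrt2}\tag{12}$$

define a rank-one measurement. For $d=2$, take only the first pair, with $\epsilon=0$. Appendix A shows that its Fisher information matrix is at least $(1-\epsilon)\mathcal F^A$.

The total variance $E={\rm Tr}\,\mathcal F^{-1}$ is therefore the operational limit for these clones. For the input it equals $d(d-1)/2$ [11]. By the Cauchy-Schwarz inequality,

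$$1/E=\min\{{\rm Tr}\,X^T\mathcal FX:\ {\rm Tr}\,X=1\},$$

so $1/E$ is monotone and superadditive in $\mathcal F$. Theorem 2 then gives

$$\frac1{E^A}+\frac1{E^B}\le\frac2{d(d-1)}\tag{13}$$

for every phase-covariant machine, with equality for $V_t$. The smallest total variance that both clones can reach is exactly $d(d-1)$.

## V. DISCUSSION AND CONCLUSION

Taking the QFIM as the figure of merit changes which cloning machine is best. For universal and phase-covariant 1→2 cloning, the optimum splits the QFIM linearly and needs no ancilla. With unrestricted outputs, a measurement already gives any number of receivers more phase information than a phase-covariant machine can give each of two. That measurement is asymptotically optimal in $M$, but it is not always optimal for $M=2$.

Two problems remain. For finite $M\ge2$ and $d\ge3$ we have bounds on $q_M(d)$ but not its value, and our proof gives no explicit $\kappa$ or $d_0$. We have also not determined the optimal phase-covariant machine with three or more qudit outputs.

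## APPENDIX A: RANK-TWO STATES AND THE DAMPING MACHINE

Write a positive definite $2\times2$ matrix as $\tau=(T+\mathbf R\cdot\boldsymbol\sigma)/2$, and put $\Delta=2\sqrt{\det\tau}$. Then

$$F(\tau)=\big(|\dot{\mathbf R}|^2+\dot\Delta^2\big)/T.\tag{A1}$$

For $T=1$ this is the Bloch-vector formula [16]. The general case follows from $F(\tau)=\dot T^2/T+TF(\tau/T)$ and $|\mathbf R|^2+\Delta^2=T^2$.

Next let $\rho$ be given by a matrix $\tau\ge0$ in an orthonormal basis $|m\rangle,|s\rangle$, where $|m\rangle$ is fixed and $|s\rangle$ moves. Choose the phase of $|s\rangle$ so that $\langle s|\dot s\rangle=0$. Then $\dot\rho=\dot\tau+|\dot s\rangle\langle s|\tau+\tau|s\rangle\langle\dot s|$, and substitution gives

$$L=L_\tau+2\big(|\dot s\rangle\langle s|+|s\rangle\langle\dot s|\big),\qquad F(\rho)=F(\tau)+4\tau_{ss}\|\dot s\|^2.\tag{A2}$$

Suppose the diagonal of $\tau$ is constant and $\dot\tau_{sm}=i\omega\tau_{sm}$. Then $\dot\tau$ anticommutes with the traceless part of $\tau$, so

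$$L_\tau=2\dot\tau/T,\qquad F(\tau)=4\omega^2|\tau_{sm}|^2/T.\tag{A3}$$

*Proof of Eq. (6).* The cases $t=0,1$ are trivial, so let $0<t<1$. Write the input as $c|0\rangle+w|s\rangle$ with $w\ne0$, and let $(x,y,z)$ be the Bloch vector of $(c,w)$. Clone $A$ has the above form with $m=0$, $T=1$, $\tau_{ss}=t|w|^2$ and

$$\mathbf R=(\sqrt t\,x,\ \sqrt t\,y,\ 1-t+tz),\qquad\Delta=\sqrt{t(1-t)}\,(1-z).$$

Equations (A1) and (A2) give

$$F^A=t\big(\dot x^2+\dot y^2+\dot z^2+4|w|^2\|\dot s\|^2\big)=tF^{\rm in}.$$

If the input is $|0\rangle$, the clone is $|0\rangle$ as well and its derivative is $\sqrt t$ times that of the input, so again $F^A=tF^{\rm in}$. Clone $B$ is obtained by $t\to1-t$. ∎

*The measurement (12).* Take a direction $h$ with $h_0=0$, and let $H={\rm diag}(h)$ and $\omega=\langle s|H|s\rangle$. Then $|\dot s\rangle=i\sum_k\langle e_k|H|s\rangle|e_k\rangle$, and $\tau_{s0}$ is real. The first pair of outcomes has

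$$p=(1-\epsilon\tau_{ss})/2,\qquad\dot p=\pm\sqrt{1-\epsilon}\,\omega\tau_{s0},$$

and contributes at least $(1-\epsilon)F(\tau)$. The other outcomes have

$$p=\frac{\epsilon\tau_{ss}}{2(d-2)},\qquad\dot p=\pm\sqrt{\frac\epsilon{d-2}}\,\tau_{ss}\langle e_k|H|s\rangle,$$

and contribute exactly $4\tau_{ss}\|\dot s\|^2$. The claim follows from Eq. (A2).

## APPENDIX B: PROOF OF THEOREM 2

*Reduction.* Average the machine $\mathcal E$ over the maps

$$\sigma\mapsto(U_{\boldsymbol\phi}^\dagger)^{\otimes2}\,\mathcal E(U_{\boldsymbol\phi}\sigma U_{\boldsymbol\phi}^\dagger)\,U_{\boldsymbol\phi}^{\otimes2}.$$

The clones of the given family are unchanged, and the new Choi operator commutes with $U_{\boldsymbol\phi}\otimes U_{\boldsymbol\phi}\otimes U_{\boldsymbol\phi}^*$. As usual [6,18], we can then choose Kraus operators that each acquire a single phase under this action.

The operator $|kl\rangle\langle j|$ acquires the phase $\phi_k+\phi_l-\phi_j$. If $j\notin\{k,l\}$, this phase determines $j$. The Kraus operator then has the form $|\xi\rangle\langle j|$, and its output is independent of $\boldsymbol\phi$. Otherwise the phase is some $\phi_m$, and

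$$K=\gamma|mm\rangle\langle m|+\sum_{j\ne m}\big(\alpha_j|jm\rangle+\beta_j|mj\rangle\big)\langle j|.\tag{B1}$$

*The inequality.* Take a pure input $\sum_j\psi_j|j\rangle$ and a direction $h$. Let $N_K=\|K\psi\|^2$, and let ${\rm Var}_K(h)$ be the variance of $h_j$ under the distribution $|\psi_j|^2\|K|j\rangle\|^2/N_K$. We claim that the QFIs of the two marginals of $K\psi$ satisfy

$$F^A_K+F^B_K\le4N_K{\rm Var}_K(h).\tag{B2}$$

For $K=|\xi\rangle\langle j|$ both sides vanish. For Eq. (B1), shift $h$ so that $h_m=0$. Put $a_j=|\alpha_j\psi_j|^2$ and $b_j=|\beta_j\psi_j|^2$, with sums $a$ and $b$, and let $c=|\gamma\psi_m|^2$. Thus $N_K=a+b+c$. Let $h_A$ and $h_B$ be the means of $h_j$ with weights $a_j/a$ and $b_j/b$, taken as zero if undefined.

The $A$ marginal is $|v\rangle\langle v|+b|m\rangle\langle m|$, where $|v\rangle=\gamma\psi_m|m\rangle+\sum_{j\neq m}\alpha_j\psi_j|j\rangle$. It has the form of Appendix A with

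$$\tau_{ss}=a,\qquad|\tau_{sm}|^2=ac,\qquad\omega=h_A,\qquad a\|\dot s\|^2=\sum_ja_jh_j^2-ah_A^2.$$

Hence

$$\frac{F^A_K}4=\sum_ja_jh_j^2-\frac{a+b}{N_K}\,ah_A^2.$$

Adding the analogous expression for $B$ gives the identity

$$\frac{F^A_K+F^B_K}4=N_K{\rm Var}_K(h)-\frac{ab}{N_K}(h_A-h_B)^2,\tag{B3}$$

which proves Eq. (B2).

By trace preservation, the above distributions, weighted by $N_K$, average to $|\psi_j|^2$. Property (P1) and the law of total variance now give

$$F^A+F^B\le\sum_K(F^A_K+F^B_K)\le4\sum_KN_K{\rm Var}_K(h)\le4\,{\rm Var}_\psi(H).\tag{B4}$$

For a mixed input, apply Eq. (B4) to each member of a decomposition that is optimal in (P3), and use (P1). This proves Eq. (7). Equality for $V_t$ is Theorem 1.

*Uniqueness.* Under the stated hypotheses, Eq. (B4) is an equality for every $h$.

Equality in its last step forces every nonzero $K$ to have the uniform distribution. So $K$ has the form (B1), with $|\alpha_j|^2+|\beta_j|^2=|\gamma|^2$. Equation (B3) then forces $|\alpha_j|^2=t_K|\gamma|^2$, with $t_K$ independent of $j$. Each $K$ is thus a multiple of a damping machine with its own level $m$, parameter $t_K$, and output phases.

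By equality in the first step, the SLD $L_h$ of clone $A$ is an SLD for every $K$. If $t_K<1$, then $|m\rangle$ lies in the support of the corresponding marginal. Equations (A2) and (A3) give

$$L_h|m\rangle=2i\sqrt{\frac{t_K}{d-1}}\,(\bar h-h_m)\,|s_K\rangle.\tag{B5}$$

Here $\bar h=\sum_jh_j/d$, and $|s_K\rangle$ is a balanced unit superposition of the levels other than $m$.

Some $K$ has $t_K<1$, because $\mathcal F^B\ne0$. Suppose another operator $K'$ had $t_{K'}=1$. Its $A$ marginal would be proportional to an equatorial state $|\psi'\rangle$, with $L_h|\psi'\rangle=2i(H-\bar h)|\psi'\rangle$. This gives

$$|\langle m|L_h|\psi'\rangle|=2|\bar h-h_m|/\sqrt d.$$

Since $|\langle\psi'|s_K\rangle|\le\sqrt{(d-1)/d}$, Eq. (B5) bounds the same quantity by $2\sqrt{t_K}\,|\bar h-h_m|/\sqrt d$. This is a contradiction when $\bar h\ne h_m$. Hence all $t_K<1$, and the same argument for $B$ gives all $t_K>0$.

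Suppose two operators have different levels $m\ne m'$. Because $d\ge3$, we can choose $h$ with $\bar h=h_m\ne h_{m'}$. Equation (B5) then gives both $L_h|m\rangle=0$ and $\langle m|L_h|m'\rangle\ne0$, contradicting Hermiticity.

All operators therefore share one level. Equation (B5) and its analogue for $B$ show that they also share $t_K$ and the output phases, so they are proportional. By Eq. (6), $t_K=t$. Finally, the averaged machine has a rank-one Choi operator, so every channel in the average, including $\mathcal E$, equals it. ∎

## APPENDIX C: PROOF OF THEOREM 3

Fix an index $j$ and all phases except $y=\phi_j$. Put $b=1/d$, so that $\mathcal F^{\rm in}_{jj}=4b(1-b)$. Introduce the conjugate parameter $x$ through

$$|\chi(x,y)\rangle=\sqrt b\sum_{k\ne j}e^{i\phi_k}|k\rangle+\sqrt b\,e^{x+iy}|j\rangle.$$

For a fixed measurement on the input, let $I(y)$ and $J(y)$ be the values of $\sum\dot p^2/p$ along $y$ and along $x$, both at $x=0$. Angle brackets denote the average over $y$.

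**Lemma.** *For each measurement there is a number $S\in[0,b]$ such that*

$$\langle I\rangle=2S\le\langle J\rangle,\tag{C1}$$

$$I(y)\le4S(1-S),\tag{C2}$$

$$\frac1n\sum_{l=1}^nI\Big(y+\frac{2\pi l}n\Big)\le2S\Big(1+\frac1n\Big)\qquad(n\ge3).\tag{C3}$$

*Proof.* A measurement element $E$ has weight

$$p=a_E+b_Ee^{2x}+2c_Ee^x\cos\theta,\qquad\theta=y-y_E.$$

The coefficients are nonnegative, $c_E^2\le a_Eb_E$, $\sum_Eb_E=b$, and $\sum_E(a_E+b_E)=1$. Discard elements with $p\equiv0$.

Define $\mu\ge\nu\ge0$ by $\mu^2+\nu^2=a_E+b_E$ and $\mu\nu=c_E$. The polynomial $(\lambda-\mu^2)(\lambda-\nu^2)$ equals $c_E^2-a_Eb_E\le0$ at $\lambda=b_E$, so $\nu^2\le b_E\le\mu^2$. Set $S=\sum_E\nu^2\le b$. Write $r=\nu/\mu$, $D=\mu^2-\nu^2$ and $z=e^{i\theta}$.

At $x=0$ we have $p=|\mu+\nu z|^2$. Wherever $p>0$,

$$\frac{(\partial_yp)^2}p=4\nu^2-\frac{(p-D)^2}p=2\nu^2\,{\rm Re}\Big[1-rz-\frac{(1-r^2)z^2}{1+rz}\Big].\tag{C4}$$

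For $r=1$ the last fraction is zero. Omitting a term with $p=0$ only lowers $I$.

The last expression averages to $2\nu^2$, so $\langle I\rangle=2S$. Next, $\partial_xp=2(b_E-\nu^2)+(p-D)$, and thus

$$\frac{(\partial_xp)^2}p\ge4(b_E-\nu^2)\Big(1-\frac Dp\Big)+\frac{(p-D)^2}p.$$

If $D>0$, then $\langle1/p\rangle=1/D$, and the right side averages to $2\nu^2$. If $D=0$, then $b_E=\nu^2$, and the average is the same. This proves Eq. (C1).

Since $\sum_Ep=1$ and $\sum_E(p-D)=2S$, the Cauchy-Schwarz inequality gives $\sum_E(p-D)^2/p\ge4S^2$. The middle expression in Eq. (C4) then yields Eq. (C2).

For Eq. (C3), averaging over $n$ equally spaced points keeps only the powers of $z$ divisible by $n$. For $r=0$ or $1$, the bracket in Eq. (C4) averages to one. Otherwise put $w=(-rz)^n$ and $v=r^{-2}-1$. The real part of the bracket averages to

$$1-v\,{\rm Re}\frac w{1-w}\le1+\frac v{1+(1+v)^{n/2}}.$$

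It remains to show $1+(1+v)^{n/2}-nv\ge0$. For $n=3$, the left side is $(\xi-2)^2(\xi+1)$ with $\xi=1/r$. For $n\ge4$, Taylor's theorem bounds it below by $2-nv/2+n(n-2)v^2/8$, whose discriminant is negative. ∎

*Part (i).* A measure-and-prepare machine gives each receiver at most the Fisher information of its measurement. By Eq. (C1), $4b(1-b)q\le2b$, that is, $q\le q_*$. The measurement (8) attains this value and also gives the lower bounds in (ii) and (iii).

*Part (ii).* Let $n=M-1\ge3$ and fix $y_0$. Let receiver $l\le n$ measure its SLD for $\phi_j$ at the point $y_l=y_0+2\pi l/n$. These measurements act on different systems, so together they form one measurement on the input. It satisfies $I(y_l)\ge\mathcal F^{(l)}_{jj}(y_l)$.

Apply Eq. (2) to the first $n$ receivers as one party and receiver $M$ as the other. This gives $J(y)+\mathcal F^{(M)}_{jj}(y)\le4b$ for every $y$. By Eq. (C1),

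$$2S\le4b-\langle\mathcal F^{(M)}_{jj}\rangle.\tag{C5}$$

Together with Eq. (C3), this yields

$$\frac1n\sum_{l=1}^n\mathcal F^{(l)}_{jj}(y_l)\le\Big(1+\frac1n\Big)\big(4b-\langle\mathcal F^{(M)}_{jj}\rangle\big).$$

The auxiliary measurement no longer appears, so we may average over $y_0$ and the other phases. With $f=4b(1-b)q$, we obtain $f\le(1+1/n)(4b-f)$. Hence $f\le4bM/(2M-1)$, which is Eq. (10).

*Part (iii).* Discarding receivers reduces the problem to $M=2$. Use the same construction with $n=1$, for which Eq. (C5) still holds. Let $g(\sigma)=4\sigma(1-\sigma)$ for $\sigma\le1/2$, and $g(\sigma)=1$ otherwise. This function is nondecreasing and concave. Equation (C2) gives

$$\mathcal F^{(1)}_{jj}(y_0)\le g\big(2b-\tfrac12\langle\mathcal F^{(2)}_{jj}\rangle\big).$$

Averaging with Jensen's inequality gives $f\le g(\sigma)$, where $\sigma=2b-f/2$. So either $\sigma>1/2$ or $4\sigma^2-6\sigma+4b\le0$. In both cases

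$$\sigma\ge\frac{4b}{3+\sqrt{9-16b}}.$$

Substituting into $f=4b-2\sigma$ proves Eq. (11). ∎

## APPENDIX D: PROOF OF THEOREM 4

Identify a two-qubit vector with its $2\times2$ coefficient matrix $K$, and use the Frobenius norm. If $K$ is symmetric, both marginals equal $KK^\dagger$.

For symmetric $K$ and $u$, with $K$ invertible, let $F(K,u)$ be the QFI of $KK^\dagger$ when $\dot K=u$. By the Takagi factorization we may take $K={\rm diag}(\sigma_1,\sigma_2)$, with $u$ still symmetric. Equation (1) then reads

$$F(K,u)=2\sum_{a,b}\frac{|u_{ab}\sigma_b+\sigma_au_{ab}^*|^2}{\sigma_a^2+\sigma_b^2}.$$

Hence $F(K,u)+F(K,iu)=4\|u\|^2$. The excess $e(K,u)=F(K,u)-2\|u\|^2$ therefore satisfies

$$e(K,iu)=-e(K,u),\qquad|e(K,u)|\le2\|u\|^2.\tag{D1}$$

It is continuous at invertible $K$, is a real quadratic form in $u$, and obeys $e(cK,cu)=|c|^2e(K,u)$.

*The machine.* Take symmetric matrices $B_0,\dots,B_{d-1}$, and put $N=\sum_j\|B_j\|^2$. For each permutation $\pi$ of the levels and each $k\in\mathbb Z_d$, use the Kraus operator

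$$\frac1{\sqrt{d!\,N}}\sum_je^{2\pi ijk/d}\,|B_{\pi(j)}\rangle\langle j|,$$

and announce $(\pi,k)$ to both receivers. Summing over $k$ and then $\pi$ shows that this is trace preserving.

The averaged QFIM is permutation invariant and annihilates constant vectors, so it equals $q\mathcal F^{\rm in}$ for some $q$. QFI is additive over classical records, so taking the trace gives

$$q=q_*(d)\Big(1+\frac\Gamma{2N}\Big),\qquad\Gamma=\sum_j\mathbb E\,e(K,iz_jB_j),\qquad K=\sum_jz_jB_j.\tag{D2}$$

Here the $z_j$ are independent uniform phases, and $K$ will be invertible almost surely. Appending zero matrices changes neither $\Gamma$ nor $N$. It thus suffices to find one choice with $\Gamma>0$.

*A positive excess for one phase.* Let

$$P=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad Q=\begin{pmatrix}4&5\\5&-2\end{pmatrix},\qquad\|Q\|^2=70.$$

Let $\gamma(\delta)$ be the average of $e(P+\delta zQ,\,i\delta zQ)$ over $z=e^{iy}$. For the marginal of $P+\delta zQ$, the quantities in Eq. (A1) are

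$$T=5+12\delta\cos y+70\delta^2,$$

$$|\dot{\mathbf R}|^2=\delta^2(1300\sin^2y+100\cos^2y),$$

$$\Delta=2|2-33\delta^2z^2|,\qquad\dot\Delta=132\,\delta^2\sin2y+O(\delta^4).$$

Expanding $1/T$ and averaging over $y$ gives

$$\langle F\rangle=140\delta^2+\tfrac15\,(8712-9800+1152)\,\delta^4+O(\delta^5).$$

The three contributions come from $\dot\Delta^2$, from the term $70\delta^2$ in $T$, and from the square of the term $12\delta\cos y$. Thus $\gamma(\delta)=\frac{64}5\delta^4+O(\delta^5)$. Choose $\delta_0>0$ such that $\gamma(\delta)\ge12\delta^4$ for $0<\delta\le\delta_0$. By Eq. (D1), $|\gamma(\delta)|\le140\delta^2$ for all $\delta$.

*Spreading the reference over many phases.* Take $B_0=\varepsilon Q$ and $B_1=\dots=B_n=P/\sqrt n$. Then $K=g_nP+\varepsilon z_0Q$, with $g_n=n^{-1/2}\sum_{k=1}^nz_k$. Its determinant $2g_n^2-33\varepsilon^2z_0^2$ is almost surely nonzero. By symmetry among $z_1,\dots,z_n$,

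$$\Gamma=\mathbb E\,e(K,i\varepsilon z_0Q)+\mathbb E\,e(K,iz_1P).$$

As $n\to\infty$, the triple $(z_0,z_1,g_n)$ converges in distribution to independent variables, the last being a complex Gaussian $g$ with $\mathbb E|g|^2=1$. Both integrands are bounded and almost everywhere continuous, so the expectations converge.

In the limit $z_1$ is independent of $K$, and the second term vanishes by Eq. (D1) and the substitution $z_1\to iz_1$. Since $r=|g|^2$ is exponentially distributed, the first term gives

$$\lim_{n\to\infty}\Gamma=\int_0^\infty e^{-r}\,r\,\gamma\Big(\frac\varepsilon{\sqrt r}\Big)dr\ \ge\ \varepsilon^4\Big[12\int_{\varepsilon^2/\delta_0^2}^\infty\frac{e^{-r}}r\,dr-\frac{140}{\delta_0^2}\Big].$$

The last integral diverges as $\varepsilon\to0$. Fix $\varepsilon$ so that the bracket is positive, and then $n$ so that $\Gamma>0$. Equation (D2) proves the theorem with $d_0=n+1$ and $\kappa=\Gamma/(2N)$. ∎
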